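# Ternary Trees Among All Fermion-to-Qubit Mappings: A Converse and an Optimality Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

A fermion-to-qubit mapping decides how many qubits each term of a fermionic Hamiltonian touches. Ternary tree mappings minimise this number for single Majorana operators, and they are known to be linear encodings, with phase-free ZX-diagrams as encoders. Physical Hamiltonians, however, consist of products of Majorana operators, which a more general encoder might shorten. We show that, averaged over all products of a fixed degree, no ancilla-free encoder gains more than an additive constant.

We first prove a converse to the linearity theorem: a Pauli mapping comes from a ternary tree if and only if it is a linear encoding in every local Pauli frame. Next, we prove that under every unitary encoder on $n$ modes, Clifford or not, a product of $k$ Majorana operators acts on at least $k\log_3 n-O(k\log k)$ qubits on average. Ternary trees attain $k\log_3 n+O(k)$. The key step is a new inequality: anticommuting observables compressed to a $D$-dimensional subspace have total squared norm $O(\log^3 D)$. Finally, we extend the bound to sparse Hamiltonians on expanders.

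## 1 Introduction

To simulate fermions on a quantum computer, one represents the Majorana operators by anticommuting qubit operators. The cost of the simulation depends on their *weight*, the number of qubits on which they act. On $n$ modes, the Jordan-Wigner transform [1] has weight up to $n$, and the Bravyi-Kitaev transform [2] has weight about $\log_2 n$. Ternary tree mappings [3, 4, 5] reach $\lceil\log_3(2n+1)\rceil$.

Chiew, Harrison and Strelchuk [6] proved that ternary trees give linear encodings of the Fock basis. McDowall-Rose, Shaikh and Yeh [7] reproved this by translating each tree into a phase-free ZX-diagram, from which they computed its encoding matrix. Their result is the first inclusion in the chain

$$\text{ternary trees}\ \subset\ \text{linear encodings}\ \subset\ \text{Clifford encoders}\ \subset\ \text{unitary encoders}.$$

The last three classes are the phase-free, Clifford and arbitrary unitary ZX-diagrams. Two questions remain: what singles out the trees, and how much can be gained by moving along the chain?

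For single Majorana operators, Jiang et al. [3] showed that Pauli strings need average weight $\log_3(2n)$. Their argument loses a factor of two on products. Combined with the commutation index of Majorana monomials [8], it gives $(k/2)\log_3 n-O_k(1)$ for even degree $k$, whereas trees use about $k\log_3 n$. We know of no stronger bound in the literature. Searches over Clifford encoders do improve particular Hamiltonians [9], and circuit depth can be reduced by changing the encoding during a computation [10, 11]. Here the encoding is fixed.

In this paper, we answer both questions, the second for averages over all terms of a given degree. We turn the linearity theorem of [6, 7] into an exact characterisation of ternary trees. We then close the factor of two for every unitary encoder. For quadratic and quartic terms, the optimal average weights are $2\log_3 n+O(1)$ and $4\log_3 n+O(1)$, and the phase-free encoders of [7] attain them.

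### 1.1 Overview of the paper

Section 2 fixes notation. Section 3 proves the converse theorem. Section 4 develops a Kraft inequality in which some qubits are not counted, derives the optimality theorem from it, and discusses electronic Hamiltonians. Section 5 treats sparse interaction graphs and compares with local encodings. The longer proofs are in Appendix A. All our arguments are algebraic.

## 2 Preliminaries

### 2.1 Mappings and weights

Let $N=2n$, and let $\gamma_0,\dots,\gamma_{N-1}$ be the Jordan-Wigner strings. A mapping is given by an $n$-qubit unitary $U$, its *encoder*. Its Majorana operators $\Gamma_i=U\gamma_iU^\dagger$ are pairwise anticommuting Hermitian unitaries. Its annihilation operators are $A_j=(\Gamma_{2j}+i\Gamma_{2j+1})/2$.

A mapping is a *Pauli mapping* if $U$ is Clifford. It is a *linear encoding* if $U|f\rangle=|Ef\rangle$ for an invertible binary matrix $E$.

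A qubit $q$ lies in the *support* of an operator $O$ if $O$ fails to commute with some operator on $q$. The weight $|O|$ is the size of the support, which for a Pauli string is the usual Pauli weight. We study

$$w_k=\mathbb E\,\big|\Gamma_{i_1}\Gamma_{i_2}\cdots\Gamma_{i_k}\big|,$$

where the indices are independent and uniform. For a $D\times D$ matrix $B$ we write $\|B\|_2^2=\operatorname{tr}(B^\dagger B)/D$.

### 2.2 Ternary trees

In a ternary tree, each node is a qubit with three branches labelled $X,Y,Z$. Each branch ends in another node or in a leaf. A tree with $n$ nodes has $2n+1$ leaves, and its root-to-leaf paths spell pairwise anticommuting Pauli strings.

**Theorem 1** ([6]; [7, Theorems 1 and 2]). *For every ternary tree, the $2n$ strings other than the one along the all-$Z$ path are, after ordering and signing, the Majorana operators of a linear encoding.*

For any Pauli mapping, the string $\Gamma_{2n}\propto\Gamma_0\cdots\Gamma_{2n-1}$ anticommutes with all the others. We call $\{\Gamma_0,\dots,\Gamma_{2n}\}$, taken up to signs, the *completed set* of the mapping.

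## 3 Linear encodings

In this section, we identify the mappings for which the conclusion of Theorem 1 holds in every local basis.

A *frame* is a word $x\in\{X,Y,Z\}^n$. A string is *diagonal* in $x$ if its letter at each qubit $q$ is $I$ or $x_q$. A string of weight $w$ is diagonal in a fraction $3^{-w}$ of the frames, and two anticommuting strings are never diagonal in the same frame. Every completed set therefore satisfies Kraft's inequality $\sum_i3^{-|\Gamma_i|}\le1$, as in [3].

A completed set is *linear in the frame $x$* if single-qubit Cliffords that take $x$ to $Z\cdots Z$ turn it into the completed set of a linear encoding.

**Lemma 1.** *Let $\mathcal S$ be a set of pairwise anticommuting strings such that every frame has a diagonal member. Then $\mathcal S$ is the set of strings of a ternary tree on a subset of the qubits. The empty tree has the single string $I$.*

*Proof.* See Appendix A.1. ∎

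This lemma is closely related to Kullmann's classification of minimally unsatisfiable clause-sets of deficiency one [12]. Anticommutation allows a short direct proof.

**Theorem 2.** *For the completed set of a Pauli mapping, the following are equivalent.*

1. *It is the set of strings of a ternary tree.*
2. *It is linear in every frame.*
3. *It satisfies $\sum_{i=0}^{2n}3^{-|\Gamma_i|}=1$.*
4. *No completed set has, string by string, weights that are all at most as large and not all equal to these.*

*Proof.* (1)⇒(2). Single-qubit Cliffords permute the branches at each node, so they produce another ternary tree. Apply Theorem 1.

(2)⇒(3). A linear encoder permutes the computational basis, so its string $\Gamma_{2n}\propto UZ^{\otimes n}U^\dagger$ is diagonal. Hence every frame has exactly one diagonal string.

(3)⇒(1). Equality means that every frame has a diagonal string, so Lemma 1 applies. A tree with $2n+1$ leaves uses all $n$ qubits.

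(3)⇒(4). Smaller weights would violate Kraft's inequality.

(4)⇒(3). Suppose that the sum is less than $1$, and let $d$ be the largest weight. The integer $\sum_i3^{d-|\Gamma_i|}$ has an odd number of odd terms, so it is at most $3^d-2$. We can therefore lower one largest weight by one and keep the sum at most $1$. Repeat until the sum equals $1$. By Kraft's theorem, the resulting numbers are the leaf depths of a ternary tree, which contradicts (4). ∎

## 4 Arbitrary encoders

We now allow any unitary $U$. A qubit that is touched by only a small fraction of the Majorana operators contributes about $k$ times as much to a $k$-fold product as to a single operator. An encoder could only beat the trees by making much better use of its heavily shared qubits. We show that it cannot.

### 4.1 Majorana operators in a small subspace

At most $2h+1$ Pauli strings on $h$ qubits can anticommute pairwise. We need a version of this fact for operators that merely overlap with an $h$-qubit subspace.

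**Theorem 3.** *Let $\Gamma_1,\dots,\Gamma_N$ be pairwise anticommuting Hermitian unitaries on a finite-dimensional space, and let $W$ be an isometry from $\mathbb C^D$ into that space. Then*

$$\sum_{i=1}^N\|W^\dagger\Gamma_iW\|_2^2\ \le\ 1+768\,(2\log_2D+9)^2\ln(2D^2).$$

*Proof.* See Appendix A.2. ∎

The bound does not depend on $N$. Dimension bounds for approximately anticommuting observables [13] do not apply here, because the compressed operators may be tiny and far from anticommuting. Our proof uses an entropy chain rule, as in Nayak's bound for random access codes [14]. The new ingredient is a lower bound on each step of the chain.

Let $H$ be a set of $h$ qubits. For an operator with Pauli expansion $O=\sum_P\hat O(P)P$, put

$$\|O\|_H^2=\sum_P|\hat O(P)|^2\,3^{-|\operatorname{supp}(P)\setminus H|}.$$

**Lemma 2** (Kraft inequality with free qubits). *There is an absolute constant $K$ such that, for every encoder and every operator $C$ of operator norm at most $1$,*

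$$\sum_i\|C^\dagger\Gamma_i\|_H^2\le K(h+1)^3 .$$

*For a Pauli mapping and a Pauli string $C$, the sum is at most $2(h+1)$.*

*Proof.* Put each qubit outside $H$ in an independent, uniformly random Pauli eigenstate. Call the product state $\psi$, and let $V\xi=\xi\otimes\psi$ for states $\xi$ of $H$. Strings $P,P'$ outside $H$ satisfy $\mathbb E\langle P\rangle_\psi\langle P'\rangle_\psi=\delta_{PP'}3^{-|P|}$. Hence $\mathbb E\|V^\dagger OV\|_2^2=\|O\|_H^2$.

Let $W$ be an isometry onto the sum of the ranges of $V$ and $CV$. This sum has dimension at most $2^{h+1}$, and

$$V^\dagger C^\dagger\Gamma_iV=(W^\dagger CV)^\dagger\,(W^\dagger\Gamma_iW)\,(W^\dagger V).$$

The outer factors are contractions, so $\|V^\dagger C^\dagger\Gamma_iV\|_2^2\le2\|W^\dagger\Gamma_iW\|_2^2$. Sum over $i$, apply Theorem 3, and average over $\psi$.

In the Pauli case we count, in the style of Haemers' rank bound [15]. Choose a random frame outside $H$, and call $i$ *active* if $C^\dagger\Gamma_i$ is diagonal in it outside $H$. The sum equals the expected number of active indices.

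Fix one active index $r$. The strings $\Gamma_r\Gamma_i$, for the other active $i$, anticommute pairwise and are diagonal outside $H$. Their restrictions to $H$ therefore anticommute pairwise, so there are at most $2h+1$ of them. ∎

### 4.2 What one qubit sees

Write $\Gamma_S$ for the product of the $\Gamma_i$ with $i\in S$. Since $\Gamma_S\Gamma_{S'}=\pm\Gamma_{S\triangle S'}$, the sets $S$ for which $\Gamma_S$ acts trivially on a qubit $q$ form a subspace $L_q\subseteq\mathbb F_2^N$.

Let $v_q(i)$ be the image of $\{i\}$ in $\mathbb F_2^N/L_q$. Indices with the same image form a *class*. Thus $i$ and $j$ share a class exactly when $q\notin\operatorname{supp}(\Gamma_i\Gamma_j)$. For a Pauli mapping, the classes are given by the letter at $q$.

Fix a largest class $M_q$, and put $m_q=1-|M_q|/N$. For $k\ge2$ define

$$f_k(m)=\tfrac12\Big(1-\max(1-2m,0)^k\Big).$$

**Lemma 3.** *A product of $k$ independent uniform Majorana operators acts on $q$ with probability at least $f_k(m_q)$.*

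*Proof.* We bound the probability $p$ that $v_q(i_1)+\dots+v_q(i_k)=0$. Write $m=m_q$. If $m\ge1/2$, conditioning on the first $k-1$ indices gives $p\le1-m\le1/2$. The case $m=0$ is trivial.

Otherwise, let $v_*$ be the value of $v_q$ on $M_q$. For a character $\chi$ of $\mathbb F_2^N/L_q$, let $z_\chi\in[-1,1]$ be the average of $\chi(v_q(i)+v_*)$ over $i\notin M_q$. For uniform $\chi$ it has mean zero. Fourier inversion gives

$$p\le\mathbb E_\chi(1-m+mz_\chi)^k\le\tfrac12\big(1+(1-2m)^k\big).$$

The last step bounds a convex function of $z_\chi$ by its chord over $[-1,1]$. ∎

Operators in $M_q$ need not act trivially on $q$. A single unitary corrects this on all the relevant qubits at once.

**Lemma 4.** *There is a unitary $C$ such that $C^\dagger\Gamma_i$ acts trivially on $q$ whenever $m_q<1/2$ and $i\in M_q$. For a Pauli mapping, $C$ can be a Pauli string.*

*Proof.* Let $Q=\{q:m_q<1/2\}$. For $q\in Q$ and an operator $B$ on $q$, set $\theta_q(B)=\Gamma_iB\Gamma_i$ with $i\in M_q$. This does not depend on $i$, because $\Gamma_i\Gamma_j$ commutes with $B$ for $i,j\in M_q$.

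For distinct $q,q'\in Q$, the classes $M_q$ and $M_{q'}$ intersect. So $\theta_q$ and $\theta_{q'}$ are both conjugation by one $\Gamma_i$, and their images commute.

The maps $\theta_q$ thus define a unital representation of the full matrix algebra of the qubits in $Q$. Any two such representations on the same finite-dimensional space are unitarily equivalent. Hence there is a unitary $C$ with $\theta_q(B)=CBC^\dagger$ for all $q\in Q$. For $i\in M_q$, this says that $C^\dagger\Gamma_i$ commutes with $B$.

For a Pauli mapping, let $C$ carry the letter of $M_q$ at each $q$. ∎

### 4.3 Ternary trees are optimal

**Theorem 4.** *There is an absolute constant $c$ such that the following hold for $2\le k\le2n$.*

1. *Every unitary encoder has $w_k\ge k\log_3n-3k\log_3k-ck$.*
2. *Every Clifford encoder has $w_k\ge k\log_3(n/k)-k/6-1/2$.*
3. *Under the balanced ternary tree, every product of $k$ Majorana operators has weight at most $k\log_3(n/k)+2.14\,k$.*

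*For fixed $k$, the optimal average weight is therefore $k\log_3n+O(1)$, and a ternary tree attains it.*

*Proof.* Write the bound of Lemma 2 as $\kappa(h+1)^a$. Here $(\kappa,a)=(K,3)$ in general, and $(\kappa,a)=(2,1)$ for Clifford encoders.

Fix $0<y<1/2$. Let $H=\{q:m_q>y\}$ and $h=|H|$. Let $\ell_i$ count the qubits $q\notin H$ with $i\notin M_q$. By Lemma 4, the unitary $C^\dagger\Gamma_i$ acts on at most $\ell_i$ qubits outside $H$, so $\|C^\dagger\Gamma_i\|_H^2\ge3^{-\ell_i}$. Lemma 2 and Jensen's inequality give

$$\sum_{q\notin H}m_q=\frac1N\sum_i\ell_i\ \ge\ \log_3\frac N\kappa-a\log_3(h+1).$$

Add $yh$ to both sides. Then use $\ln(h+1)\le z(h+1)-1-\ln z$ with $z=y\ln3/a$, which eliminates $h$:

$$\sum_q\min(m_q,y)\ \ge\ \log_3\frac N\kappa+a\log_3\frac{e\,y\ln3}{a}-y.\tag{1}$$

Now let $2y$ be the minimum of $k-1$ independent uniform variables on $[0,1]$. Then $\Pr[y>s]=(1-2s)^{k-1}$ for $0\le s\le1/2$, and

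$$k\,\mathbb E\min(m,y)=f_k(m),\qquad \mathbb E\,y=\frac1{2k},\qquad \mathbb E\ln(2y)=-\eta_k,$$

where $\eta_k=\sum_{j=1}^{k-1}1/j$. By Lemma 3, $w_k\ge\sum_qf_k(m_q)$. Averaging (1) over $y$ gives

$$w_k\ \ge\ k\left(\log_3\frac N\kappa+a\log_3\frac{e\ln3}{2a}-\frac{a\,\eta_k}{\ln3}\right)-\frac12.\tag{2}$$

Since $\eta_k<\ln k+0.578$, the first claim follows. For the second, note also that $\log_3(e\ln3/2)>0.364$ and $0.578/\ln3<0.527$.

The balanced tree has $d=\lceil\log_3(2n+1)\rceil\le\log_3(2n)+1$ levels. A product of $k$ strings touches at most $\min(3^j,k)$ qubits on level $j$. With $r=\lceil\log_3k\rceil\le d$, its weight is at most

$$3^r/2+k(d-r)\le k\,(d-\log_3k+1/2),$$

because $3^u/2-u\le1/2$ on $[0,1]$. This gives the third claim. ∎

**Remark 1.** The lower bounds use only that the $\Gamma_i$ anticommute on the whole Hilbert space. They remain valid on any larger number of qubits, provided that no code space is imposed.

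**Remark 2.** For fixed $k$, requiring distinct indices changes the lower bounds by $o(1)$. Let $u_j$ be the average weight over $j$ distinct indices. Weight is subadditive, so $u_2\le2u_k$ for $k<N$, and $u_j\le u_{j+2}+u_2$. Hence $u_{k-2s}\le(k+1)u_k$. An index repeats with probability at most $k^2/(2N)$, so $w_k\le(1+k^3/(2N))\,u_k$.

### 4.4 Electronic Hamiltonians

Each one-body term $A_i^\dagger A_j$ expands into four products of two Majorana operators. Each two-body term expands into sixteen products of four. Averaging over all terms and all products gives exactly $w_2$ and $w_4$. For a Clifford encoder, these products are the Pauli strings of the qubit Hamiltonian, and (2) reads

$$w_2\ge2\log_3n-1.6,\qquad w_4\ge4\log_3n-5.8 .$$

For comparison, take a perfect tree with $d$ levels. A node on level $j$ lies in the support of a product of two random strings with probability $2\cdot3^{-j}-\frac43\,9^{-j}$. Summing over nodes gives $w_2=2d-2+o(1)$, which is less than $2\log_3n-0.73$ for large $n$. No Clifford encoder saves even one qubit per quadratic term on average.

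Under a non-Clifford encoder, a number-conserving sum could have smaller support than its summands. For hopping terms, this does not change the leading order.

**Proposition 1.** *Every unitary encoder satisfies*

$$\frac1{n^2}\sum_{i,j}|A_i^\dagger A_j|\ \ge\ 2\log_3n-O(\log\log n).$$

*Proof.* See Appendix A.3. ∎

## 5 Local encodings

Local encodings add qubits and stabilizers. The superfast encoding [2] achieves weight $O(\Delta)$ in this way on any interaction graph of degree $\Delta$. Guaita, Eisert and Zimborás [16] showed that fully local encodings without such constraints exist only when the graph is a tree. On expanders we can quantify the obstruction, for every encoder.

**Proposition 2.** *Let $G$ be a regular graph on the $N$ Majorana indices whose random walk has spectral gap $\lambda$. For every unitary encoder, the average of $|\Gamma_i\Gamma_j|$ over the edges of $G$ is at least $\lambda\,(2\log_3n-O(1))$.*

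*Proof.* Fix a qubit $q$, and let its classes have densities $p_1,p_2,\dots$. A random directed edge starts in class $b$ and ends outside it with probability at least $\lambda p_b(1-p_b)$. So the edge operator acts on $q$ with probability at least $\lambda(1-\sum_bp_b^2)$.

Summing $1-\sum_bp_b^2$ over the qubits gives $w_2$. Apply Theorem 4. ∎

Ramanujan graphs of degree $\Delta$ have $\lambda\ge1-2/\sqrt\Delta$. On these graphs the balanced tree is asymptotically optimal up to a factor $1+O(1/\sqrt\Delta)$, although the Hamiltonian has only $O(\Delta n)$ terms.

## 6 Future work

We have characterised ternary trees by their linearity in every frame. We have also shown that no unitary encoder improves their average weight at a fixed degree by more than a constant. For non-Clifford encoders our constant is large, and we have not optimised it.

We expect that Theorem 3 holds with $O(\log D)$ in place of $O(\log^3D)$. This would make Theorem 4 tight up to $O(k)$ for all encoders and all degrees.

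Two further questions about non-Clifford encoders remain open. One is the analogue of Proposition 1 for two-body terms. The other is whether the support can be replaced by the mean weight of the Pauli expansion. Our bounds also leave room for gains on structured Hamiltonians with poor expansion.

## A Proofs

### A.1 Proof of Lemma 1, on linear encodings

We use induction on the number of qubits. The case $\mathcal S=\{I\}$ is trivial, so assume that $I\notin\mathcal S$.

For a qubit $q$ and a letter $a$, take the members with $I$ or $a$ at $q$, and delete position $q$. The resulting set satisfies the hypothesis, so it comes from a tree $T_{q,a}$.

*Some qubit lies in the support of every member.* Pick any $q$. If every member acts on $q$, we are done. Otherwise, some member $P$ has $I$ at $q$, and all three trees $T_{q,a}$ are nonempty. If they share a root, every member acts on that root.

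Suppose instead that $T_{q,a}$ and $T_{q,b}$ have different roots $r$ and $r'$. A member with $I$ at $q$ is a string of both trees, so it acts on $r$ and on $r'$. In $T_{q,a}$, the node $r'$ lies below just one branch of $r$. All such members therefore have the same letter $c$ at $r$. Let $c',c''$ be the other two letters.

Take a frame $x$ in which $P$ is diagonal. Let $R$ be the member that is diagonal after setting $(x_r,x_q)=(c',a)$. Let $R'$ be the member that is diagonal after setting $(x_r,x_q)=(c'',b)$.

Neither equals $P$, so each anticommutes with $P$, and this can happen only at position $r$. Thus $R$ and $R'$ have the letters $c'$ and $c''$ at $r$. Hence neither has $I$ at $q$, so they have the letters $a$ and $b$ there. They anticommute at exactly two positions, so they commute. This is a contradiction.

*Assembling the tree.* Let every member act on $r$. Strings from different trees among $T_{r,X},T_{r,Y},T_{r,Z}$ commute, because the full members already anticommute at $r$.

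The $2s+1$ strings of a tree with $s$ nodes generate all Pauli strings on those nodes, up to phases. So the strings of the other two trees act trivially there, and the three node sets are disjoint. Attach the three trees to the root $r$. ∎

### A.2 Proof of Theorem 3, on small subspaces

Let $\tau$ be the normalised trace. A *density* is a positive operator $\rho$ with $\tau(\rho)=1$, and $S(\rho\|\sigma)=\tau(\rho\ln\rho-\rho\ln\sigma)$ is the relative entropy.

We use the inner product $\langle X,Y\rangle=\tau(X^\dagger Y)$. The orthogonal projection $\Pi$ onto a unital $*$-subalgebra is a conditional expectation. It satisfies $S(\rho\|\Pi\rho)=\tau(\rho\ln\rho)-\tau(\Pi\rho\ln\Pi\rho)$.

The next lemma is one step of the chain rule. Its proof uses the integral representation of [17], and bounds the loss in data processing by a residual, as in [18].

**Lemma 5.** *Let $\mathcal B\subseteq\mathcal A$ be unital $*$-algebras of matrices, and let $\Pi$ project onto $\mathcal B$. Let $\varphi$ be a trace-preserving involutive $*$-automorphism of $\mathcal A$ with $\varphi(\mathcal B)=\mathcal B$. Let $T\in\mathcal A$ be Hermitian, with*

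$$\varphi(T)=-T,\qquad TX=\varphi(X)T\quad\text{for all }X\in\mathcal B.$$

*Let $\rho\in\mathcal A$ be an invertible density with $\tau(\rho T^2)\le1$ and $\varepsilon=\tau(\rho T)>0$. Put $\bar\rho=(\rho+\varphi(\rho))/2$ and $d=\lceil2\log_2(8/\varepsilon)\rceil$. Then*

$$S(\rho\|\Pi\rho)-S(\bar\rho\|\Pi\bar\rho)\ \ge\ \frac{\varepsilon^2}{192\,d^2}.$$

*Proof.* By Cauchy-Schwarz, $\varepsilon\le1$. Put $\delta=\rho-\bar\rho$, so that $\varphi(\delta)=-\delta$ and $\tau(T\delta)=\varepsilon$.

*Step 1: a symmetric pair of states.* For $|s|\le1$, let $\sigma_s=\bar\rho+s\delta$ and $G(s)=S(\sigma_s\|\Pi\sigma_s)$. The function $G$ is convex, by joint convexity of the relative entropy. It is even, because $\varphi$ commutes with $\Pi$. Hence

$$G(1)-G(0)\ge G(1)-G(\tfrac12)\ge\tfrac12G'(\tfrac12).$$

Let $\alpha=\sigma_{1/2}$ and $\beta=\sigma_{-1/2}=\varphi(\alpha)$, so that $\alpha-\beta=\delta$. Applying $\varphi$ gives $\tau(\alpha\ln\beta)=\tau(\beta\ln\alpha)$, and so $S(\alpha\|\beta)=\tau(\delta\ln\alpha)$. The same holds after applying $\Pi$. Therefore

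$$G'(\tfrac12)=S(\alpha\|\beta)-S(\Pi\alpha\|\Pi\beta).$$

Since $\varphi(T^2)=T^2$, we also have $\tau(\alpha T^2)=\tau(\beta T^2)=\tau(\rho T^2)\le1$.

*Step 2: the residual.* For $t>0$, let $\mathcal M_t(X)=\beta X+tX\alpha$. This is a positive definite operator on $\mathcal A$. The representation of [17] is

$$S(\alpha\|\beta)=\int_0^\infty\langle\delta,\mathcal M_t^{-1}\delta\rangle\,\frac{dt}{(1+t)^2}.$$

The compression of $\mathcal M_t$ to $\mathcal B$ is the corresponding operator for $\Pi\alpha$ and $\Pi\beta$. Let $X_t\in\mathcal B$ solve $\Pi\mathcal M_tX_t=\Pi\delta$, and put $R_t=\delta-\mathcal M_tX_t$. Expanding gives

$$\langle R_t,\mathcal M_t^{-1}R_t\rangle=\langle\delta,\mathcal M_t^{-1}\delta\rangle-\langle\Pi\delta,X_t\rangle .$$

The last term is the integrand for $S(\Pi\alpha\|\Pi\beta)$. Put $e(t)=\langle T,R_t\rangle$. Since $\langle T,\mathcal M_tT\rangle\le1+t$, Cauchy-Schwarz yields

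$$G'(\tfrac12)\ \ge\ \int_0^\infty\frac{|e(t)|^2}{(1+t)^3}\,dt.\tag{3}$$

*Step 3: anticommutation.* For $X\in\mathcal B$, applying $\varphi$ under the trace gives

$$\tau(\beta XT)=-\tau(\alpha\,\varphi(X)T)=-\tau(\alpha TX).$$

Hence $\langle T,\mathcal M_tX\rangle=(t-1)\,\tau(\alpha TX)$, and

$$e(t)=\varepsilon+(1-t)\,\tau(\alpha TX_t).$$

In particular, $e(1)=\varepsilon$.

*Step 4: analyticity.* Write the spectral decompositions as $\Pi\beta=\sum_ib_iP_i$ and $\Pi\alpha=\sum_ja_jQ_j$. Then

$$X_t=\sum_{i,j}\frac{a_j-b_i}{b_i+ta_j}\,P_iQ_j ,$$

so $e$ extends analytically to $\operatorname{Re}t>0$. For $|t-1|\le1/2$, each coefficient has modulus at most $2$. Thus

$$\tau(\alpha X_t^\dagger X_t)=\tau(\Pi\alpha\,X_t^\dagger X_t)\le4\sum_{i,j}a_j\,\tau(P_iQ_j)=4 .$$

By Cauchy-Schwarz, $|\tau(\alpha TX_t)|\le2$. So $|e(t)|\le2$ on this disc.

*Step 5: from a point to an interval.* The function $F(x)=e(1+x/4)$ is bounded by $2$ on $|x|\le2$. By Cauchy's estimates, its Taylor polynomial $p$ of degree $d-1$ satisfies

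$$|F-p|\le2^{2-d}\le\frac{\varepsilon}{2d}\quad\text{on }[-1,1].$$

The second inequality uses $2^{d/2}\ge8/\varepsilon$ and $2^{d/2}\ge d$.

Expand $p$ in Legendre polynomials, which are bounded by $1$ on $[-1,1]$. Cauchy-Schwarz gives

$$\varepsilon^2=|p(0)|^2\le\frac{d^2}2\int_{-1}^1|p|^2 .$$

By the triangle inequality in $L^2$, we get $\int_{-1}^1|F|^2\ge\varepsilon^2/(2d^2)$.

Restrict (3) to $3/4\le t\le5/4$, where $(1+t)^3<12$. This gives $G'(\tfrac12)\ge\varepsilon^2/(96d^2)$, and Step 1 completes the proof. ∎

*Proof of Theorem 3.* Put $B_j=W^\dagger\Gamma_jW$. A real orthogonal change of the $\Gamma_j$ preserves both their relations and $\sum_j\|B_j\|_2^2$. The Hermitian $D\times D$ matrices form a real space of dimension $D^2$. We may therefore assume that at most $D^2$ of the $B_j$ are nonzero.

Those with $\|B_j\|_2\le1/D$ contribute at most $1$ in total. Discard them, and renumber the rest as $1,\dots,J$.

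On $J$ auxiliary qubits, let $g_j=Z_1\cdots Z_{j-1}X_j$. These operators anticommute, and their ordered products are linearly independent. So $g_j\mapsto\Gamma_j$ extends to a $*$-homomorphism $\pi$. Define three objects:

- $\mathcal A_j$ is the algebra generated by $g_1,\dots,g_j$, tensored with all $D\times D$ matrices.
- $\mathcal B_j$ is the span of the even products of $g_1,\dots,g_j$, tensored with the identity.
- $\varphi_j$ is conjugation by $Z_j$. It negates $g_j$ and fixes the other generators.

Let $\Phi=D^{-1/2}\sum_s(W|s\rangle)\otimes|s\rangle$. Let $\rho\in\mathcal A_J$ be the density of the state

$$X\mapsto\tfrac12\langle\Phi|(\pi\otimes\mathrm{id})(X)|\Phi\rangle+\tfrac12\tau(X).$$

It is invertible, since $\rho\ge1/2$. The operators $T_j=g_j\otimes B_j^{\mathsf T}/\|B_j\|_2$ satisfy

$$\tau(\rho T_j^2)=1,\qquad\varepsilon_j:=\tau(\rho T_j)=\tfrac12\|B_j\|_2>\frac1{2D}.$$

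Moreover, $\varphi_j(T_j)=-T_j$. We also have $T_jX=\varphi_j(X)T_j$ for $X\in\mathcal B_j$, because $g_j$ anticommutes with an even product exactly when that product contains $g_j$.

Let $\rho_j$ be the projection of $\rho$ onto $\mathcal A_j$, and let $\Pi_j$ project onto $\mathcal B_j$. Put $G_j=S(\rho_j\|\Pi_j\rho_j)$. These projections simply delete monomials, so

$$\tfrac12\big(\rho_j+\varphi_j(\rho_j)\big)=\rho_{j-1},\qquad\Pi_j\rho_{j-1}=\Pi_{j-1}\rho_{j-1}.$$

Apply Lemma 5 to $\mathcal B_j\subseteq\mathcal A_j$ and $\rho_j$. Its parameter $d$ is at most $2\log_2D+9$, so

$$G_j-G_{j-1}\ \ge\ \frac{\|B_j\|_2^2}{768\,(2\log_2D+9)^2}.$$

It remains to bound the ends of the chain. We have $G_0\ge0$. On $\mathcal A_J$, the map $\Pi_J$ is an average of $2D^2$ unitary conjugations: by $I$ or $Z^{\otimes J}$, tensored with one of the $D^2$ Weyl operators. One of these is the identity, so $\rho\le2D^2\,\Pi_J\rho$. Operator monotonicity of the logarithm gives $G_J\le\ln(2D^2)$. Summing over $j$ proves the theorem. ∎

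### A.3 Proof of Proposition 1, on hopping terms

Let $w$ be the average in the statement. We may assume that $n$ is large and that $w\le2\log_3n$.

For a qubit $q$, call modes $i$ and $j$ equivalent if $i=j$ or if $A_i^\dagger A_j$ acts trivially on $q$. Taking adjoints shows that this relation is symmetric. It is transitive because $[A_i^\dagger A_j,A_j^\dagger A_l]=A_i^\dagger A_l$ for distinct $i,j,l$.

In this proof, let $M_q$ be a largest class of modes, and put $m_q=1-|M_q|/n$. Two random modes are inequivalent with probability at least $f_2(m_q)\ge m_q/2$. Hence

$$w\ge\sum_qf_2(m_q),\qquad\sum_qm_q\le4\log_3n .$$

By averaging, some mode $r$ lies outside $M_q$ for at most $4\log_3n$ qubits $q$. Let $H$ consist of these qubits, together with all $q$ for which $m_q>1/\ln n$. Then $h=|H|=O(\log^2n)$.

Let $\ell_i$ count the qubits $q\notin H$ with $i\notin M_q$. For $i\ne r$, the operator $A_r^\dagger A_i$ acts on at most $\ell_i$ qubits outside $H$, and $\|A_r^\dagger A_i\|_2^2=1/4$. Therefore

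$$\tfrac14\,3^{-\ell_i}\le\|A_r^\dagger A_i\|_H^2\le\tfrac12\Big(\|A_r^\dagger\Gamma_{2i}\|_H^2+\|A_r^\dagger\Gamma_{2i+1}\|_H^2\Big).$$

Lemma 2 with $C=A_r$ gives $\sum_i3^{-\ell_i}\le1+2K(h+1)^3$. By Jensen's inequality,

$$\sum_{q\notin H}m_q\ge\log_3n-O(\log\log n).$$

For $q\notin H$ we have $f_2(m_q)=2m_q(1-m_q)\ge2m_q(1-1/\ln n)$. Summing over these qubits gives $w\ge2\log_3n-O(\log\log n)$. ∎
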